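\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\Gbar}{\overline G}
\newcommand{\Tbar}{\overline T}
\newcommand{\That}{\widehat T}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\BBT}{BBT}
\def\epsilon{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{$\R$-trees and laminations for relatively hyperbolic groups:\\
The dual lamination and the map $\CQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The leaves of a measured lamination on a closed hyperbolic surface can be
recovered from the dual $\R$-tree, up to adding finitely many orbits of
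diagonals. One can take limits of closed curves that are short in the
tree, or follow geodesic rays that stay bounded in the tree, or ask which
pairs of points at infinity the tree identifies.

\smallskip

Coulbois, Hilion and Lustig \cite{chl} turned these three descriptions
into definitions for a free group $F_N$, using the map $\CQ$ of Levitt and
Lustig \cite{ll}. They proved that the three laminations agree for very
small actions with dense orbits, and they mention word-hyperbolic groups as
a possible later setting for the theory. Guirardel and Horbez \cite{gh}
constructed $\CQ$ and identified its fibers with the dual lamination for
very small actions of free products, again with dense orbits. In both cases
the group acts on a simplicial tree with trivial edge stabilizers, which
serves as a model for its geometry. The argument of \cite{chl} depends on
changing this model so that its Bounded Back Tracking (BBT) constant tends
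to $0$. A one-ended hyperbolic group has no such model.

\smallskip

In this paper we prove the equality of the three laminations for all
hyperbolic and relatively hyperbolic groups, and for all actions with
amenable arc stabilizers, whether or not orbits are dense. Let $G$ be a
non-elementary countable relatively hyperbolic group, with Bowditch
boundary $\partial G$. Word-hyperbolic groups are the case without
peripheral subgroups. By a \emph{$G$-tree} we mean an $\R$-tree $T$ with a
minimal isometric $G$-action in which every peripheral subgroup fixes a
point. Write $\That=\Tbar\cup\partial T$ for the union of its metric
completion and its Gromov boundary. We consider three subsets of
\[
\partial^2G=\{(X,Y)\in\partial G\times\partial G\mid X\neq Y\}.
\]

\noindent{\bf 1.} (see \S\ref{sec:omega}) The set $L^2_\Omega(T)$ consists
of the limits of pairs of fixed points $(w_n^-,w_n^+)$ of loxodromic
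elements $w_n\in G$ whose translation lengths $\|w_n\|_T$ tend to $0$.

\medskip

\noindent{\bf 2.} (see \S\ref{sec:rays}) Let $L^1(T)\subset\partial G$ be
the set of endpoints of geodesics from $1$ that have bounded image in $T$.
The set $L^2_\infty(T)$ is the closure of the set of leaves on which
translates of these geodesics accumulate.

\medskip

\noindent{\bf 3.} (see \S\ref{sec:Q}) For $X\in\partial G$, let
$\CQ(X)\subset\That$ be the set of all limits of sequences $g_nP'$ with
$g_n\to X$ and $P'\in T$. The set $L^2_\CQ(T)$ consists of the pairs
$(X,Y)$ for which $\CQ(X)$ meets $\CQ(Y)$.

\medskip

For a very small $F_N$-tree with dense orbits these are the three
laminations of \cite{chl}; in particular $\CQ(X)$ is then the single point
defined by Levitt and Lustig \cite[Lemma~6.2]{chl}. Our main result combines
Propositions~\ref{prop:omega} and~\ref{prop:infty}.

\begin{thm}\label{thm:main}
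Let $G$ be a non-elementary relatively hyperbolic group, and let $T$ be a
$G$-tree with amenable arc stabilizers. Then
\[
L^2_\Omega(T)=L^2_\infty(T)=L^2_\CQ(T).
\]
In particular this holds for every minimal small action of a non-elementary
word-hyperbolic group.
\end{thm}

We write $L^2(T)$ for this lamination. The next theorem determines exactly
when $\CQ$ is a map. The observers' topology on $\That$ is recalled in
\S\ref{sec:obs}.

\begin{thm}\label{thm:Q}
Let $T$ be a $G$-tree and let $P\in T$.

\smallskip\noindent
(a) If arc stabilizers are amenable, then $\CQ(X)$ is a single point if and
only if $X$ is not a limit point of an arc stabilizer.

\smallskip\noindent
(b) The orbit map $g\mapsto gP$ has a continuous extension
$G\cup\partial G\to\That$, for the observers' topology, if and only if all
arc stabilizers are finite. The extension is then given by $\CQ$.

\smallskip\noindent
(c) Suppose that arc stabilizers are finite. Then $(X,Y)\mapsto\CQ(X)$ is a
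continuous map from $L^2(T)$ to $\Tbar$ with its metric topology. If orbits
are dense, $\CQ$ induces an equivariant homeomorphism
$\partial G/L^2(T)\to\That$.
\end{thm}

For very small trees with dense orbits, which have trivial arc stabilizers,
Theorem~\ref{thm:Q} is due to \cite{ll,chl,chlobs} for free groups and to
\cite{gh} for free products.

\smallskip

Both theorems rest on a sharpened form of BBT, Theorem~\ref{thm:bbt}, which
takes the place of the change of basis. Part of it is the inequality
\[
\BBT(f)\leq C\vol(f),
\]
where $f$ is an equivariant map from a coned-off Cayley graph $\Gamma$ to a
tree with amenable arc stabilizers, and $C$ depends only on $\Gamma$. For
free groups, see \cite{gjll} and \cite{gui}. For small actions of freely
indecomposable hyperbolic groups, BBT has been announced by Kapovich and
Mart\'inez-Granado, as reported in \cite[\S1]{cr}. We use none of these
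results, and we do not use the Rips machine. The other part of
Theorem~\ref{thm:bbt} generalizes the compactness of the heart of a tree,
discovered for free groups in \cite{chlheart}.

\smallskip

The proof of Theorem~\ref{thm:bbt} is a count. The geodesics between $n$
points of $\Gamma$ are assembled from $O(n)$ pieces (\S\ref{sec:hull}), so
a function has only $O(n)$ first maxima along them. A backtrack of length
$h$ produces such maxima, at a rate proportional to $h$, on the geodesics
joining points of a fiber of $f$. Amenability allows us to compare the two
counts (\S\ref{sec:bbt}). The use of amenability of systems of isometries
to bound a total length goes back to Levitt \cite{lev} and Gaboriau
\cite{gab}.

\section{Relatively hyperbolic groups and $\R$-trees}\label{sec:prelim}

Let $H_1,\dots,H_l$ ($l\geq0$) be the peripheral subgroups of $G$, which we
take to be infinite. Let ${\cal A}\subset G\smallsetminus\{1\}$ be a finite
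set that generates $G$ together with them. The \emph{coned-off Cayley
graph} $\Gamma$ has vertex set $G\sqcup\bigsqcup_jG/H_j$. It has an edge
from $g$ to $ga$ for each $(g,a)\in G\times{\cal A}$, and an edge from $g$
to $gH_j$ for each $g$ and $j$. All edges have length $1$. The group acts
freely on the set $E$ of edges: each edge is uniquely of the form $ge_i$,
where $e_1,\dots,e_k$ are the edges with origin $1$, and its origin is $g$.
Paths may cross edges in either direction.

Relative hyperbolicity means that $\Gamma$ is hyperbolic and \emph{fine}:
each edge lies on only finitely many circuits of each length
\cite{bow,hru}. The boundary $\partial G$ is the union of the Gromov
boundary of $\Gamma$ and the set of vertices $gH_j$. \emph{Non-elementary}
means that it has more than two points. We use the following facts from
\cite[\S8]{bow}. The space $\Gbar=G\cup\partial G$ is compact and
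metrizable, and the points of $G$ are isolated. Any two points
$x,y\in\Gbar$ are joined by a geodesic $[x,y]$, which is trivial if $x=y$.
If $x_n\to x$, the geodesics $[x_n,x]$ can be chosen so that each edge lies
on only finitely many of them.

Fix an integer $\delta\geq1$ such that geodesic triangles with corners in
$\Gbar$ are $\delta$-slim (on vertices), and such that the Gromov product of
vertices at $1$ satisfies
$(x\cdot z)\geq\min\{(x\cdot y),(y\cdot z)\}-\delta$.

Since $\Gamma$ need not be locally finite, we also fix a $G$-invariant
metric $\rho$ on $E$ with finite balls $B(e,R)$. One is obtained from any
proper left-invariant metric on $G$. Two edges are \emph{$R$-close} if
their $\rho$-distance is at most $R$. There are finitely many orbits of
pairs of $R$-close edges. In particular $R$-close edges are at bounded
distance in $\Gamma$. The following lemma is known in several forms, see
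\cite{dah} and \cite[Theorem~3.26]{osin}.

\begin{lem}\label{lem:thin}
There is $\nu$ such that, in a geodesic triangle with corners in $\Gbar$,
each edge of a side is $\nu$-close to an edge of one of the other sides.
\end{lem}

\begin{proof}
Let $e$ be an edge of the side $\alpha$ which is not in the union $\beta$
of the other sides. From each endpoint of $e$ walk $2\delta$ steps along
$\alpha$, away from $e$, and then reach a vertex of $\beta$ in at most
$\delta$ steps; stop earlier if a corner is met. This gives disjoint paths
$\pi,\pi'$ of length at most $3\delta$, ending at vertices $x,x'\in\beta$.

If $x,x'$ lie on one side of $\beta$, join them along it. Otherwise let $z$
be the corner opposite to $\alpha$, and walk from $x$ towards $z$ for
$20\delta$ steps. Either we reach $z$, or, by slimness of the triangle
$x,x',z$, we can cross to $[x',z]$ by a path $\pi''$ of length at most
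$\delta$, which is disjoint from $\pi\cup\pi'$. Then return to $x'$ along
$\beta$.

We obtain a closed path of bounded length that crosses $e$ once. It
contains a circuit through $e$. As $\pi,\pi',\pi''$ are disjoint, this
circuit contains an edge of $\beta$. By fineness there are finitely many
orbits of such circuits.
\end{proof}

The same holds for quadrilaterals, with constant $2\nu$. Applied to bigons,
the lemma shows that the geodesics between two vertices contain only
finitely many edges altogether. Hence for every $R$ there is $R^*\geq R$
such that:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $a,b$ are $R$-close, every geodesic from an endpoint of $a$}\\
\text{to an endpoint of $b$ has all its edges in $B(a,R^*)$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:conv}
(a) Let $x_n\to x$ and $y_n\to y$ in $\Gbar$. If $x\neq y$, some edge lies
on infinitely many of the $[x_n,y_n]$. If $x=y$, no edge does, and every
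sequence of vertices $z_n\in[x_n,y_n]$ tends to $x$.

\smallskip\noindent
(b) If $g_n\to X\in\partial G$, then $g_nx\to X$ for every vertex $x$.

\smallskip\noindent
(c) If $g_n\to X\in\partial G$, $g_n\inv\to X^*$ and $y_n\to y\neq X^*$,
then $g_ny_n\to X$.
\end{lem}

\begin{proof}
(a) If $x\neq y$, a fixed edge of $[x,y]$ is $2\nu$-close to an edge of
$[x_n,y_n]$ for large $n$, and there are finitely many such edges. If
$x=y$, apply Lemma~\ref{lem:thin} to the triangles $x,x_n,y_n$. The last
assertion follows from the first one, applied to $[x_n,z_n]$.

(b) Each edge lies on only finitely many of the geodesics $g_n[1,x]$.

(c) Otherwise, along a subsequence, a fixed edge $e$ lies on $g_n[1,y_n]$.
The edges $g_n\inv e$ lie on $[1,y_n]$, and their endpoints tend to
$X^*\neq y$. So, along a further subsequence, the part of $[1,y_n]$ beyond
$g_n\inv e$ contains a fixed edge $e'$. Then infinitely many edges lie on
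geodesics from $1$ to an endpoint of $e'$, which is impossible.
\end{proof}

By (a), $G$ is dense in $\Gbar$. By (c), $G$ is a convergence group, and we
recall the following from \cite[\S2]{tuk}. If $w$ has infinite order, then
$w^{\pm n}$ converges to a fixed point $w^\pm$. If $w^+\neq w^-$, then $w$
is called \emph{loxodromic}; in that case $\Stab(w^+)=\Stab(w^-)$, and this
group contains $\langle w\rangle$ with finite index. The \emph{limit
points} of a subgroup are its accumulation points in $\Gbar$. An infinite
amenable subgroup has one or two limit points, and it is virtually cyclic
in the second case. Hence all its infinite subgroups have the same limit
points.

\begin{lem}\label{lem:lox}
Let $X\neq Y$ be points of $\partial G$, and let $w_n$ leave every finite
subset of $G$. Then $(w_n\inv,w_n)\to(X,Y)$ if and only if $w_n$ is
loxodromic for large $n$ and $(w_n^-,w_n^+)\to(X,Y)$.
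\end{lem}

\begin{proof}
Suppose $(w_n\inv,w_n)\to(X,Y)$. Let $V,U$ be disjoint closed neighborhoods
of $X,Y$ that miss $1$. By Lemma~\ref{lem:conv}(c), for large $n$ we have
$w_n(\Gbar\smallsetminus V)\subset U$, or equivalently
$w_n\inv(\Gbar\smallsetminus U)\subset V$. So the positive powers of $w_n$
lie in $U$ and the negative ones in $V$, which proves one implication.

Conversely, pass to a subsequence with $(w_n\inv,w_n)\to(X',Y')$. Since
$w_n$ fixes $w_n^\pm$, Lemma~\ref{lem:conv}(c) shows that $X$ and $Y$ lie
in $\{X',Y'\}$. Thus $X'\neq Y'$, and the first implication gives
$(X',Y')=(X,Y)$.
\end{proof}

Now let $T$ be a $G$-tree. Arcs are compact and non-degenerate, and
$\Stab(J)$ is the pointwise stabilizer of an arc $J$. A \emph{finite
subtree} is the convex hull of finitely many points; it carries the length
measure. Fix $P\in T$ and an equivariant map $f:\Gamma\to T$, linear on
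edges, with $f(1)=P$. It exists because each $H_j$ fixes a point. Put
\[
K=\bigcup_if(e_i),\qquad \vol(f)=\sum_i\mathrm{length}\,f(e_i).
\]
By minimality $T=f(\Gamma)=GK$. In particular $T$ has only countably many
branch points. Since $f$ is Lipschitz, an element with $\|w\|_T>0$ is a
hyperbolic isometry of $\Gamma$, and hence is loxodromic.

\section{Geodesics between finitely many points}\label{sec:hull}

This section concerns only $\Gamma$, and all constants in it depend only on
$(\Gamma,\rho)$. The usual approximation of $n$ points by a tree has an
error of order $\log n$, which is too large for our purpose. The next lemma
has a uniform error. Its greedy ordering is borrowed from the construction
of net trees and well-separated pair decompositions in doubling spaces
\cite{hm}; compare also the linear bound for volumes of convex hulls in
\cite{be}.

\begin{lem}\label{lem:hull}
There is $C_0$ with the following property. For every set $V$ of $n$
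vertices there is a family $\cal S$ of at most $C_0n$ geodesic segments
such that, for every edge $e$ of a geodesic $\beta$ between points of $V$,
some $\tau\in\cal S$ satisfies:
\begin{itemize}
\item $e$ is $2\nu$-close to an edge of $\tau$;
\item every edge of $\tau$ is $2\nu$-close to an edge of $\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Put $|z|=d(1,z)$. For $z\in V$ choose a geodesic $\alpha_z$ from $1$ to
$z$, with edges $\alpha_z(1),\dots,\alpha_z(|z|)$. Let $c$ be an integer
larger than all distances between endpoints of $\nu$-close edges. Let
$\beta=[z,z']$ and $m=(z\cdot z')$. The points of $\beta$ are at distance
at least $m$ from $1$. Also, if $\alpha_z(t)$ and $\alpha_{z'}(s)$ are
$\nu$-close, then $|s-t|<c$ and $m>t-c$, by the triangle inequality. So
Lemma~\ref{lem:thin} gives:
\begin{itemize}
\item[(i)] if $t\leq m-c$, then $\alpha_z(t)$ is $\nu$-close to some
$\alpha_{z'}(s)$ with $|s-t|\leq c$;
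\item[(ii)] if $t\geq m+c$, then $\alpha_z(t)$ is $\nu$-close to an edge of
$\beta$;
\item[(iii)] each edge of $\beta$ is $\nu$-close to some $\alpha_z(t)$ or
$\alpha_{z'}(t)$ with $t\geq m-c$.
\end{itemize}

\emph{Ordering the points.} Choose $z_1\in V$ and put $r_1=0$. For $i>1$
choose $z_i$ among the remaining points so as to minimize
$r_i=\max_{j<i}(z_i\cdot z_j)$. Then:
\begin{equation}\label{eq:greedy}
\text{for $z\in V$ and $0<t\leq|z|$ there is $i$ with }
(z\cdot z_i)\geq t>r_i .
\end{equation}
Indeed, take the least $i$ with $(z\cdot z_i)\geq t$. If $i>1$, then $z$
was a candidate at step $i$, so $r_i\leq\max_{j<i}(z\cdot z_j)<t$.

Let $M_i\subset\frac12\mathbb Z$ consist of $r_i$ and of all the numbers
$(z_i\cdot y)\geq r_i$ with $y\in V$. It contains $|z_i|$. We claim that
$\sum_i|M_i|=O(n)$. It suffices to count the pairs $(i,m)$ with
$m=(z_i\cdot y)>r_i+2\delta$. To each of them we assign an index $j$ such
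that
\[
(z_i\cdot z_j)\geq m-\delta,\quad\text{and $m$ is within $2\delta$ of $r_j$
or of $|z_j|$.}
\]
If $|y|<m+2\delta$, take $z_j=y$. Otherwise \eqref{eq:greedy} gives $j$
with $(y\cdot z_j)\geq m+2\delta>r_j$. Then $j\neq i$ and
$(z_i\cdot z_j)\geq m-\delta>r_i$. This forces $j>i$, and so
$r_j\geq m-\delta$, as required.

There are $O(n)$ possible pairs $(j,m)$, and each determines $i$. For if
$i<i'$ both gave $(j,m)$, then
$r_{i'}\geq(z_i\cdot z_{i'})\geq m-2\delta$, a contradiction. This proves
the claim.

\smallskip

\emph{The segments.} Put $c_1=2c+\delta$ and $\alpha_i=\alpha_{z_i}$. Call
$s\in\{1,\dots,|z_i|\}$ \emph{critical} for $i$ if it is within $c_1$ of
$M_i$. Let $\cal S$ consist of the single edges $\alpha_i(s)$ with $s$
critical, and of the subsegments of the $\alpha_i$ given by maximal
intervals of non-critical integers. By the claim, $|{\cal S}|=O(n)$.

Let $e$ be an edge of $\beta=[z,z']$, and let $m=(z\cdot z')$. By (iii) we
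may assume that $e$ is $\nu$-close to $\alpha_z(t)$ with $t\geq m-c$. If
$t>|z|-c$, the single edge $\alpha_z(t)$ belongs to $\cal S$ and we are
done. Otherwise \eqref{eq:greedy} gives $i$ with
$M:=(z\cdot z_i)\geq t+c>r_i$. Note that $M\in M_i$. By (i), $e$ is
$2\nu$-close to some $\alpha_i(s)$ with $|s-t|\leq c$. Thus
\[
r_i-2c<s\leq M,\qquad m\leq s+2c .
\]
If $s$ is critical, take $\tau=\alpha_i(s)$.

If not, let $I$ be the maximal non-critical interval containing $s$, and
let $\tau$ be the corresponding segment. Then $I\subset(r_i+c_1,M-c_1)$,
and so $m<M-\delta$. By hyperbolicity $m'=(z_i\cdot z')$ then satisfies
$|m'-m|\leq\delta$, whence $m'\leq s+c_1$. Either $m'<r_i$ or $m'\in M_i$.
In both cases $I$ lies to the right of $m'+c_1\geq m+2c$. Hence
$m+2c<s'<M-c$ for all $s'\in I$. By (i), $\alpha_i(s')$ is $\nu$-close to
some $\alpha_z(t')$ with $t'\geq m+c$. By (ii), that edge is $\nu$-close to
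an edge of $\beta$.
\end{proof}

Next we make fellow-travelling geodesics coincide, by a variant of the
ShortLex order. For each directed edge $a$, totally order the directed
edges that start where $a$ ends. Since $G$ acts freely on directed edges,
this can be done equivariantly. Given directed edges $a,b$, order the
finitely many geodesics from the end of $a$ to the start of $b$
lexicographically: at the first edge where two of them differ, use the
order attached to the preceding edge (which may be $a$). If $\gamma_0$ is
the least one, we call $a\gamma_0b$ the \emph{standard path} with
\emph{end edges} $a,b$. Translates of standard paths are standard. So are
subpaths with at least two edges, because a smaller geodesic inside the
subpath would give a smaller $\gamma_0$.

The \emph{first maximum} of a function $\phi:E\to\R$ on a path is the first
edge of the path at which $\phi$ takes its largest value on that path.

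\begin{prop}\label{prop:peaks}
There is $C_1$ with the following property. Let $R\geq0$, let $Z\subset E$
be finite, and let $\phi:E\to\R$ be any function. Consider the standard
paths whose end edges are $R$-close to edges of $Z$. Then at most $C_1|Z|$
edges $o$ with $\rho(o,Z)>R^*+8\nu$ occur as first maxima of $\phi$ on
these paths.
\end{prop}

Note that $C_1$ does not depend on $R$.

\begin{proof}
Apply Lemma~\ref{lem:hull} to the set $V$ of origins of the edges of $Z$.
For $\tau\in\cal S$, let $\tau^-,\tau^+$ be the first and the last edge of
$\tau$ at $\rho$-distance more than $R^*+4\nu$ from $Z$, if there are any.

Let $o$ be the first maximum on $a\gamma_0b$, as in the statement. Then $o$
lies on $\gamma_0$. By \eqref{eq:star}, $\gamma_0$ is opposite, in a
geodesic quadrilateral, to a geodesic $\beta$ between points of $V$, and
the two remaining sides lie in the $R^*$-neighborhood of $Z$. So an edge of
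$\gamma_0$ or $\beta$ at distance more than $R^*+2\nu$ from $Z$ is
$2\nu$-close to an edge of the opposite side.

It follows that $o$ is $4\nu$-close to an edge $e$ of some $\tau\in\cal S$,
all of whose edges are $2\nu$-close to edges of $\beta$. Since
$\rho(e,Z)>R^*+4\nu$, the edges $\tau^\pm$ exist and $e$ lies between them.
Moreover $\tau^\pm$ is $4\nu$-close to an edge $a^\pm$ of $\gamma_0$. It
remains to bound the number of possibilities for $o$ when $\tau$ is given.

Measure distances between edges in $\Gamma$ by their midpoints, and let
$\kappa$ bound the distance between $4\nu$-close edges. Put
$x=d(\tau^-,e)$ and $y=d(e,\tau^+)$. If $x\leq4\kappa$ or $y\leq4\kappa$,
there are boundedly many possibilities for $e$, and hence for $o$.
Otherwise
\[
d(a^-,a^+)\geq x+y-2\kappa>\max\{x,y\}+2\kappa
\geq\max\{d(a^-,o),d(o,a^+)\},
\]
so $o$ lies between $a^-$ and $a^+$ on $\gamma_0$. The subpath with end
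edges $a^\pm$ is standard, and $o$ is the first maximum of $\phi$ on it.
This subpath is determined by the edges $a^\pm$, their order and their
directions, for which there are boundedly many possibilities.
\end{proof}

\section{Bounded Back Tracking}\label{sec:bbt}

From now on $T$ has amenable arc stabilizers, unless stated otherwise.

\begin{lem}\label{lem:average}
Let $u,v:T\to[0,\infty)$ be bounded Borel functions that vanish outside a
finite subtree $W$, and let $S\subset G$ be finite. Suppose that
\[
\sum_{g\in F}u(gp)\leq\sum_{g\in SF}v(gp)
\]
for all $p\in T$ and all finite $F\subset G$. Then $\int_Wu\leq\int_Wv$.
\end{lem}

\begin{proof}
We may assume that $T$ is not a point. We first show that
\begin{equation}\label{eq:orbits}
\sum_{q\in B}u(q)\leq\sum_{q\in SB}v(q)
\end{equation}
for every finite set $B\subset T$ that contains no branch point. We may
assume that $B$ lies in one orbit $Gp$. The group $H=\Stab(p)$ has a
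subgroup of index at most $2$ that preserves the directions at $p$. Every
finitely generated subgroup of the latter fixes an arc. So $H$ is amenable.

For $q\in Gp$ choose $g_q$ with $g_qp=q$. The elements $g_{sq}\inv sg_q$,
for $s\in S$ and $q\in B$, form a finite set $S'\subset H$. For a finite
set $\Phi\subset H$ put $F=\bigsqcup_{q\in B}g_q\Phi$. Then
$SF\subset\bigsqcup_{q\in SB}g_qS'\Phi$, so
\[
|\Phi|\sum_{q\in B}u(q)\leq|S'\Phi|\sum_{q\in SB}v(q).
\]
Letting $\Phi$ run through a F{\o}lner sequence gives \eqref{eq:orbits}.

Now remove finitely many points from $W$ and identify what remains with a
finite disjoint union of open intervals of $\R$. Regard $u,v$ as functions
on $\R$, zero elsewhere. Outside a finite set, each partial map
$s:W\cap s\inv W\to W$, $s\in S$, is given by finitely many isometries of
$\R$. Let $\Sigma$ be the finite set of all these isometries, and let
$\Theta$ be the group it generates. This group is countable and virtually
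abelian.

For all $x\in\R$ outside a countable set, $\Theta$ acts freely on
$\Theta x$, and $\Theta x$ avoids the exceptional points above and the
branch points of $T$. For such $x$ and finite $\Phi\subset\Theta$, apply
\eqref{eq:orbits} to $B=\Phi x\cap W$. We get
\[
\sum_{\theta\in\Phi}u(\theta x)\leq\sum_{\theta\in\Sigma\Phi}v(\theta x).
\]
Integration over $x\in\R$ gives $|\Phi|\int u\leq|\Sigma\Phi|\int v$, and
we conclude with a F{\o}lner sequence of $\Theta$.
\end{proof}

For $e\in E$ and $D\geq0$, let $K_D(e)$ be the convex hull of the images
under $f$ of the edges of $B(e,D)$. It is a finite subtree that contains
$f(e)$, and $K_D(ge)=gK_D(e)$. For $p\in T$ put
\[
Z(p)=\{e\in E\mid p\in f(e)\}.
\]
Recall that $\BBT(f)$ is the least constant such that the image of every
geodesic segment $[x,y]\subset\Gamma$ stays within that distance of
$[f(x),f(y)]$.

\begin{thm}\label{thm:bbt}
Let $T$ be a $G$-tree with amenable arc stabilizers.

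\smallskip\noindent
(a) $\BBT(f)\leq C\vol(f)$, where $C$ depends only on $\Gamma$.

\smallskip\noindent
(b) For every $\epsilon>0$ there is $D$ with the following property. If
$a\in Z(p_0)$, $b\in Z(p_1)$, and $e$ is an edge of a geodesic from an
endpoint of $a$ to an endpoint of $b$, then
\[
d\bigl(K_D(e),[p_0,p_1]\bigr)\leq\epsilon .
\]
\end{thm}

\begin{proof}
Fix $0<\eta\leq1$ and $R\geq0$, and put $D=(2R)^*+8\nu$. Call a pair
$(p,e)$ with $e\in Z(p)$ \emph{sparse} if
\[
|Z(p)\cap B(e,R)|<1/\eta\quad\text{and}\quad Z(p)\not\subset B(e,R).
\]
Define a $G$-invariant weight by $\mu(p,e)=1$ if $(p,e)$ is sparse,
$\mu(p,e)=\eta$ for the other pairs with $e\in Z(p)$, and $\mu(p,e)=0$ if
$e\notin Z(p)$. The function $v(p)=\sum_i\mu(p,e_i)$ is bounded and Borel,
and it vanishes outside $K$.

Let $\gamma$ be a standard path with end edges in $Z(p_0)$ and $Z(p_1)$,
and put $\sigma=[p_0,p_1]$. We will prove that
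\begin{equation}\label{eq:key}
h:=\max_{e\in\gamma}d(K_D(e),\sigma)\leq C_1\int_Kv .
\end{equation}
Assume $h>0$. Let $o$ be the first edge of $\gamma$ at which the maximum is
attained; it is not an end edge. Let $I$ be the interior of the shortest
arc from $K_D(o)$ to $\sigma$. It has length $h$. For $q\in T$ define
$\phi_q(e)=d(q,K_D(e))$.

\smallskip

\emph{Step 1: for each $q\in I$, the edge $o$ is the first maximum of
$\phi_q$ on a subpath $\gamma_q$ of $\gamma$ with end edges in $Z(q)$.}

The point $q$ separates $K_D(o)$ from $\sigma$. So $\gamma$ has edges in
$Z(q)$ both before and after $o$. Let $\gamma_q$ run from the last such
edge before $o$ to the first one after $o$. Its other edges are mapped into
the component $U$ of $T\smallsetminus\{q\}$ that contains $K_D(o)$. If an
edge $e$ of $\gamma_q$ has $\phi_q(e)>0$, then $K_D(e)\subset U$, and so
\[
d(K_D(e),\sigma)=\phi_q(e)+d(q,\sigma).
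\]
Since $\phi_q(o)>0$, the assertion follows from the choice of $o$.

\smallskip

\emph{Step 2: counting.} Choose a finite set $S\subset G$ such that every
edge that is $R$-close to an edge of $\gamma$ has the form $s\inv e_i$ with
$s\in S$. Let $p\in T$, let $F\subset G$ be finite, and put
$F_0=\{g\in F\mid gp\in I\}$. We claim that
\begin{equation}\label{eq:count}
|F_0|\leq C_1\sum_{g\in SF}v(gp).
\end{equation}
Assume $F_0\neq\emptyset$. For $g\in F_0$ the standard path
$g\inv\gamma_{gp}$ has its end edges in $Z(p)$, and $g\inv o$ is the first
maximum of $\phi_p$ on it. Since $p\notin K_D(g\inv o)$, we have
\begin{equation}\label{eq:far}
\rho(g\inv o,Z(p))>D .
\end{equation}
Among the end edges of these finitely many paths, choose a maximal subset
$Z$ with pairwise distances greater than $2R$. The edges $g\inv o$ are
distinct, so Proposition~\ref{prop:peaks}, applied with $2R$, gives
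$|F_0|\leq C_1|Z|$.

Let $e\in Z$. Then $Z(p)\not\subset B(e,R)$: otherwise the end edges of
$g\inv\gamma_{gp}$ would be $2R$-close, and \eqref{eq:star} would
contradict \eqref{eq:far}. So either $(p,e)$ is sparse, or $B(e,R)$
contains at least $1/\eta$ edges of $Z(p)$. In both cases $B(e,R)$ has
total $\mu(p,\cdot)$-weight at least $1$. These balls are disjoint, and
they consist of edges $(sg)\inv e_i$ with $s\in S$, $g\in F$. Therefore
\[
|Z|\leq\sum_{g\in SF}\sum_i\mu(p,g\inv e_i)=\sum_{g\in SF}v(gp),
\]
which proves \eqref{eq:count}. Now Lemma~\ref{lem:average}, applied to the
indicator function of $I$ and to $C_1v$, gives \eqref{eq:key}.

\smallskip

\emph{Step 3: conclusion.} By Lemma~\ref{lem:thin}, each edge of a geodesic
from an endpoint of $a$ to an endpoint of $b$ is $\nu$-close to an edge of
a standard path with end edges $a,b$. So, in the situation of (b),
\[
d\bigl(K_{D+\nu}(e),[p_0,p_1]\bigr)\leq C_1\int_Kv .
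\]
For (a) take $\eta=1$ and $R=0$. Then $\int_Kv=\vol(f)$, and $D$ does not
depend on $T$. The tree $K_{D+\nu}(e)$ contains $f(e)$, and its diameter is
at most a constant times $\vol(f)$. The partial edges at the two ends of a
geodesic segment have images of length at most $\vol(f)$. This gives (a).

For (b) choose $\eta$ with $C_1\eta\vol(f)<\epsilon$. Whether $Z(p)$ is
finite or infinite, a given pair $(p,e)$ is not sparse once $R$ is large.
By dominated convergence $\int_Kv\to\eta\vol(f)$ as $R\to\infty$. Hence
$C_1\int_Kv\leq\epsilon$ for large $R$.
\end{proof}

\section{The sets $\CQ(X)$ and the lamination $L^2_\CQ(T)$}\label{sec:Q}

Until \S\ref{sec:obs}, convergence in $\That$ means metric convergence in
$\Tbar$, or convergence at infinity to a point of $\partial T$.

\begin{defn}
For $X\in\partial G$, let $\CQ(X)$ be the set of $q\in\That$ such that
$g_nP'\to q$ for some $P'\in T$ and some sequence $g_n\to X$ in $G$. Put
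\[
L^2_\CQ(T)=\{(X,Y)\in\partial^2G\mid\CQ(X)\cap\CQ(Y)\neq\emptyset\}.
\]
Let $L^1(T)$ be the set of $X\in\partial G$ such that $f([1,X])$ is
bounded. By Lemma~\ref{lem:thin}, the choice of the geodesic does not
matter.
\end{defn}

\begin{lem}\label{lem:Qbasic}
(a) A point $q$ lies in $\CQ(X)$ if and only if there are $g_n\to X$ and
$p_n\in g_nK$ with $p_n\to q$.

\smallskip\noindent
(b) The set $\CQ(X)$ is non-empty. It meets $\Tbar$ if $X\in L^1(T)$.
\end{lem}

\begin{proof}
(a) If $g_nP'\to q$ and $P'\in gK$, use the sequence $g_ng$, which also
tends to $X$. Conversely, let $P'$ be an accumulation point of $g_n\inv p_n$
in the compact set $K$.

(b) If $X=gH_j$ is a vertex, then $f(X)\in\CQ(X)$, because $gh_n\to X$ for
distinct $h_n\in H_j$. Otherwise, let $T_n$ be the closure in $\Tbar$ of
the image of the ray $[1,X]$ with its first $n$ edges removed. The $T_n$
are nested closed subtrees. The projections $r_n$ of $P$ to $T_n$ satisfy
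$r_n\in[P,r_{n+1}]$. So they converge in $\That$, and the limit is in
$\Tbar$ if $X\in L^1(T)$. Approximating $r_n$ by points of the image of the
ray and using (a), we see that the limit lies in $\CQ(X)$.
\end{proof}

\begin{prop}\label{prop:compact}
Let $(g_n,h_n)\to(X,Y)\in\partial^2G$, and let $p_n\in g_nK$,
$q_n\in h_nK$. Then some bounded set meets infinitely many of the segments
$[p_n,q_n]$. If $d(p_n,q_n)\to0$, then a subsequence of $p_n$ converges in
$\Tbar$ to a point of $\CQ(X)\cap\CQ(Y)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:conv}(a), we may assume that a fixed edge $e$ lies on all
the $[g_n,h_n]$. The vertices $g_n$ and $h_n$ are origins of edges of
$Z(p_n)$ and $Z(q_n)$. By Theorem~\ref{thm:bbt}(b), for each $\epsilon>0$
there is a compact set $K_D(e)$ within distance $\epsilon$ of every
$[p_n,q_n]$. This proves the first assertion. If $d(p_n,q_n)\to0$, it also
shows that $\{p_n\}$ is totally bounded. Any limit of a subsequence lies in
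$\CQ(X)\cap\CQ(Y)$, by Lemma~\ref{lem:Qbasic}(a).
\end{proof}

\begin{cor}\label{cor:closed}
(a) If $X\neq Y$, then $\CQ(X)\cap\CQ(Y)\subset\Tbar$.

\smallskip\noindent
(b) If $(X_n,Y_n)\to(X,Y)$ in $\partial^2G$ and
$r_n\in\CQ(X_n)\cap\CQ(Y_n)$, then a subsequence of $r_n$ converges in
$\Tbar$ to a point of $\CQ(X)\cap\CQ(Y)$. In particular $L^2_\CQ(T)$ is
closed.
\end{cor}

\begin{proof}
(a) If $p_n$ and $q_n$ tend to the same point of $\partial T$, the segments
$[p_n,q_n]$ leave every bounded set. This is excluded by
Proposition~\ref{prop:compact}.

(b) By (a), $r_n\in\Tbar$. Choose $g_n,h_n$ within $1/n$ of $X_n,Y_n$, for
some metric on $\Gbar$, and $p_n\in g_nK$, $q_n\in h_nK$ within $1/n$ of
$r_n$. Then apply Proposition~\ref{prop:compact}.
\end{proof}

\begin{lem}\label{lem:closing}
If $X\neq Y$ and $p\in\CQ(X)\cap\CQ(Y)$, there are $w_n\in G$ with
$(w_n\inv,w_n)\to(X,Y)$ and $d(w_np,p)\to0$.
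\end{lem}

\begin{proof}
We know that $p\in\Tbar$. Let $g_n\to Y$ and $g_nP'\to p$. Then
$d(g_ng_m\inv p,p)$ is small when $m$ and $n$ are large, and
$g_ng_m\inv\to Y$ for fixed $m$. A diagonal choice gives $u_n\to Y$ with
$u_np\to p$. In the same way we get $v_n\to X$ with $v_np\to p$. We may
assume that $u_n\inv\to Y^*$ and $v_n\inv\to X^*$.

We claim that for every $\epsilon>0$ there is $c\in G$ with
$d(cp,p)<\epsilon$ and $cX^*\neq Y^*$. If not, then $X^*=Y^*$ (take $c=1$),
and almost all $u_n$ and $v_n$ fix $X^*$. One of $X,Y$ differs from $X^*$,
so by Lemma~\ref{lem:lox} some loxodromic element fixes $X^*$. Let $X'$ be
its other fixed point. Almost all $u_n$ and $v_n$ fix $X'$ as well. By
Lemma~\ref{lem:conv}(c), $X'=u_nX'\to Y$ and $X'=v_nX'\to X$. This
contradicts $X\neq Y$.

For $c$ as in the claim, Lemma~\ref{lem:conv}(c) gives $u_ncv_n\inv\to Y$
and $v_nc\inv u_n\inv\to X$. For large $n$ these elements move $p$ by less
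than $\epsilon$. A diagonal choice finishes the proof.
\end{proof}

\section{The lamination defined by translation lengths}\label{sec:omega}

\begin{defn}
Put
\[
L^2_\Omega(T)=\bigcap_{\epsilon>0}
\overline{\{(w^-,w^+)\mid w\text{ loxodromic},\ \|w\|_T<\epsilon\}},
\]
where closures are taken in $\partial^2G$. This is a closed, $G$-invariant
and flip-invariant set, possibly empty.
\end{defn}

\begin{prop}\label{prop:omega}
If $T$ has amenable arc stabilizers, then $L^2_\Omega(T)=L^2_\CQ(T)$.
\end{prop}

\begin{proof}
The inclusion $L^2_\CQ(T)\subset L^2_\Omega(T)$ follows from
Lemmas~\ref{lem:closing} and~\ref{lem:lox}, since
$\|w_n\|_T\leq d(w_np,p)$.

Conversely, let $w_n$ be loxodromic, with $\|w_n\|_T\to0$ and
$(w_n^-,w_n^+)\to(X,Y)\in\partial^2G$. If some element $w$ occurs
infinitely often, then $\|w\|_T=0$, and we replace $w_n$ by $w^n$. So we
may assume that $w_n$ leaves every finite set. By Lemmas~\ref{lem:lox}
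and~\ref{lem:conv}(c), both $w_n$ and $w_n^2$ tend to $Y$, and their
inverses tend to $X$.

The midpoint $r_n$ of $[P,w_nP]$ satisfies $d(r_n,w_nr_n)=\|w_n\|_T$. It
lies in the image of an edge of $[1,w_n]$. Let $c_n$ be the origin of this
edge, so that $r_n\in c_nK$. The vertex $w_nc_n$ lies on a geodesic
$[w_n,w_n^2]$, so it tends to $Y$ by Lemma~\ref{lem:conv}(a). Likewise
$w_n^{-2}c_n\to X$. Finally
\[
d(w_n^{-2}r_n,w_nr_n)\leq3\|w_n\|_T\to0 ,
\]
and Proposition~\ref{prop:compact} shows that $(X,Y)\in L^2_\CQ(T)$.
\end{proof}

\section{One-sided infinite geodesics}\label{sec:rays}

We describe recurrence in the way used in \cite{gh}.

\begin{defn}
For $\xi\in\partial G$, let $\omega(\xi)$ be the set of
$(X,Y)\in\partial^2G$ such that $(g_n,g_n\xi)$ tends to $(X,Y)$ or to
$(Y,X)$, for some sequence $g_n\in G$. Put
\[
L^2_\infty(T)=\overline{\bigcup_{\xi\in L^1(T)}\omega(\xi)} .
\]
\end{defn}

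In a free group, $(g_n,g_n\xi)\to(X,Y)$ for some sequence $g_n$ exactly
when every finite subword of the biinfinite reduced word $X\inv Y$ occurs
infinitely often in $\xi$. So this agrees with the definition by recurrent
languages in \cite[\S5]{chl}. The infinite product in the next proof is
modelled on \cite[Proposition~5.8]{chl}.

\begin{prop}\label{prop:infty}
If $T$ has amenable arc stabilizers, then
\[
L^2_\infty(T)=\bigcup_{\xi\in L^1(T)}\omega(\xi)=L^2_\CQ(T).
\]
\end{prop}

\begin{proof}
Since $L^2_\CQ(T)$ is closed, it suffices to prove the second equality.
Both sides of it are flip-invariant.

Let $\xi\in L^1(T)$ and $(g_n,g_n\xi)\to(X,Y)\in\partial^2G$. By
Lemma~\ref{lem:Qbasic} there are $c_m\to\xi$ and a Cauchy sequence
$r_m\in c_mK$. For fixed $m$ we have $g_nc_m\to X$, and for fixed $n$ we
have $g_nc_m\to g_n\xi$. Choose $m(n)\to\infty$ so slowly that
$g_nc_{m(n)}\to X$, and $m'(n)\to\infty$ so fast that $g_nc_{m'(n)}\to Y$.
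Since $d(g_nr_{m(n)},g_nr_{m'(n)})\to0$, Proposition~\ref{prop:compact}
gives $(X,Y)\in L^2_\CQ(T)$.

\smallskip

Conversely, let $(X,Y)\in L^2_\CQ(T)$, and take $p$ and $w_n$ as in
Lemma~\ref{lem:closing}. Choose decreasing bases $V_n$, $U_n$ of closed
neighborhoods of $X$, $Y$, with $U_1$ and $V_1$ disjoint and missing $1$.
After passing to a subsequence of $w_n$ we have
\[
w_n(\Gbar\smallsetminus V_n)\subset U_n,\qquad
w_n\inv(\Gbar\smallsetminus U_n)\subset V_n,\qquad d(w_np,p)<2^{-n}.
\]
Put $g_n=w_1\cdots w_n$. By induction, $g_n\inv\in V_n$, and
$g_n\inv g_m\in U_{n+1}$ for $m>n$. In particular the $g_m$ are distinct,
so a subsequence converges to some $\xi\in\partial G$. Then
$g_n\inv\xi\in U_{n+1}$. Hence $(g_n\inv,g_n\inv\xi)\to(X,Y)$, and
$(X,Y)\in\omega(\xi)$.

It remains to check that $\xi\in L^1(T)$. The sequence $g_mp$ is bounded,
hence so is $g_mP$. By Theorem~\ref{thm:bbt}(a), the sets $f([1,g_m])$ lie
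in one bounded subset of $T$. By Lemmas~\ref{lem:thin}
and~\ref{lem:conv}(a), each edge of $[1,\xi]$ is $\nu$-close to an edge of
some $[1,g_m]$. So $f([1,\xi])$ is bounded.
\end{proof}

Theorem~\ref{thm:main} is now proved. The proposition also shows that every
leaf of $L^2(T)$ arises from a single bounded ray, without taking a
closure.

\section{The map $\CQ$ and the observers' topology}\label{sec:obs}

Identify an arc $J\subset T$ with an interval of $\R$. We say that $h\in G$
\emph{translates $J$ by $t$}, where $|t|$ is less than the length of $J$,
if $hx=x+t$ whenever $x$ and $x+t$ lie in $J$. In that case $\|h\|_T=|t|$.
The next proof uses the classical commutator argument for small actions,
see for instance \cite{pau}.

\begin{lem}\label{lem:translate}
There is no sequence $h_n\in G$ such that $h_n$ translates a fixed arc $J$
by $t_n\neq0$, with $t_n\to0$.
\end{lem}

\begin{proof}
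Suppose there is one. The $h_n$ are loxodromic. Choose an arc $J_1$ in the
interior of $J$, and an arc $J_2$ in the interior of $J_1$. Put
$H=\Stab(J_1)$.

Suppose first that $H$ is infinite. For large $n$, both $H$ and
$h_nHh_n\inv$ lie in the amenable group $\Stab(J_2)$. So they have the same
set of one or two limit points. This set is preserved by $h_n$, hence
contained in $\{h_n^-,h_n^+\}$. A subgroup of index at most $2$ in $H$
therefore fixes $h_n^+$, and being infinite it contains a non-trivial power
of $h_n$. This is impossible, because $\|h_n\|_T>0$.

Suppose now that $H$ is finite. Fix $h=h_n$ with $n$ large. For all large
$m$, the elements $h_m\inv h^{-j}h_mh^j$, $0\leq j\leq|H|$, fix $J_1$. Two
of them coincide, so $h_m$ commutes with a non-trivial power of $h$, and
thus fixes $h^+$. Let $N$ be the index of $\langle h\rangle$ in
$\Stab(h^+)$. Then $h_m^j\in\langle h\rangle$ for some $1\leq j\leq N$,
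which gives $|t_m|\geq\|h\|_T/N$. This contradicts $t_m\to0$.
\end{proof}

\begin{prop}\label{prop:arc}
Let $g_n,h_n\to X\in\partial G$, and let $p_n\in g_nK$, $q_n\in h_nK$. If
some arc $J=[p,q]$ lies in all the segments $[p_n,q_n]$, then $X$ is a
limit point of an arc stabilizer.
\end{prop}

\begin{proof}
Let $\lambda$ be a quarter of the length of $J$. Take $D$ from
Theorem~\ref{thm:bbt}(b) for $\epsilon=\lambda$, and write
$K'(e)=K_{D+2\nu}(e)$.

The set $g_nK\cup f([g_n,h_n])\cup h_nK$ is connected, so it contains $J$.
By Lemma~\ref{lem:conv}(a) there are therefore edges $a_n\in Z(p)$ and
$b_n\in Z(q)$ whose origins tend to $X$. Let $\beta_n$ be a geodesic
between these origins. Fix $a\in Z(p)$ and $b\in Z(q)$, and consider a
geodesic quadrilateral with side $\beta_n$ whose corners are the origins of
$a,a_n,b_n,b$.

For large $n$, no edge of $\beta_n$ is $2\nu$-close to the fixed side
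between $a$ and $b$. So each edge $e$ of $\beta_n$ is $2\nu$-close to the
side between $a$ and $a_n$, or to the side between $b$ and $b_n$. Apply
Theorem~\ref{thm:bbt}(b) with $p_0=p_1=p$, or with $p_0=p_1=q$. It shows
that $K'(e)$ is within $\lambda$ of $p$ or of $q$. Moreover
$p\in K'(a_n)$ and $q\in K'(b_n)$. Hence the path $a_n\beta_nb_n$ has
consecutive edges $e,e'$ with $d(p,K'(e))\leq\lambda$ and
$d(q,K'(e'))\leq\lambda$. The connected set $K'(e)\cup K'(e')$ contains the
middle half of $J$. So one of these two trees meets $J$ in an arc of length
at least $\lambda$.

After passing to a subsequence, we thus have a finite subtree $W=K'(e_i)$
and elements $k_n\to X$ such that $k_nW\cap J$ has length at least
$\lambda$. Now $W$ is a finite union of arcs. Along a further subsequence
there are arcs $J'\subset J$ and $J''\subset W$ such that
$k_n\inv J'\subset J''$ for all $n$, always with the same orientation. In
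suitable coordinates $k_n\inv x=x+t_n$ on $J'$, and we may assume that
$t_n$ converges.

For large $m,n$, the element $k_nk_m\inv$ translates $J'$ by $t_m-t_n$. By
Lemma~\ref{lem:translate}, the sequence $t_n$ is eventually constant. So
for a fixed large $m$ and all $n\geq m$, the elements $k_nk_m\inv$ fix
$J'$, and they tend to $X$.
\end{proof}

The \emph{observers' topology} on $\That$ is generated by the components of
the sets $\That\smallsetminus\{z\}$. It is weaker than the topology used so
far, and since $T$ is separable it is compact and metrizable
\cite{chlobs}. If $p_n\to x$ and $q_n\to y\neq x$ in this topology, then
every arc in the interior of $[x,y]$ lies in $[p_n,q_n]$ for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
(a) The set $\CQ(X)$ is non-empty by Lemma~\ref{lem:Qbasic}. If $X$ is a
limit point of $\Stab(J)$, then $J\subset\CQ(X)$. Conversely, if $\CQ(X)$
contains two points, then $X$ is a limit point of an arc stabilizer, by
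Lemma~\ref{lem:Qbasic}(a) and Proposition~\ref{prop:arc}.

\smallskip

(b) Suppose that arc stabilizers are finite. By (a), $\CQ(X)$ is a point,
and it is the limit of a sequence $q_n\in h_nK$ with $h_n\to X$. Let
$g_n\to X$. By Proposition~\ref{prop:arc}, no subsequence of $g_nP$ can
converge, in the observers' topology, to a different point. By compactness
$g_nP\to\CQ(X)$. Since $G$ is dense in $\Gbar$ and $\That$ is metrizable,
$\CQ$ is a continuous extension of the orbit map.

Conversely, let $T$ be any $G$-tree in which some arc has an infinite
stabilizer. By minimality $T$ is the convex hull of $GP$, so a subarc $J$
of this arc lies in some $[gP,hP]$. Take $u_n\in\Stab(J)$ converging to a
point $X\in\partial G$. Then $u_ng$ and $u_nh$ both tend to $X$. But every
interior point of $J$ separates $u_ngP$ from $u_nhP$. So these two
sequences cannot have a common limit, and there is no continuous extension.

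\smallskip

(c) By Theorem~\ref{thm:main}, $L^2(T)$ is the set of
$(X,Y)\in\partial^2G$ with $\CQ(X)=\CQ(Y)$. The continuity statement is
then Corollary~\ref{cor:closed}. If orbits are dense, each point of $\That$
is the limit of a sequence $g_nP$ with distinct $g_n$, so $\CQ$ is onto. It
therefore induces a continuous equivariant bijection from the compact space
$\partial G/L^2(T)$ to the Hausdorff space $\That$, which is a
homeomorphism.
\end{proof}

\end{document}
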